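\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Nred}{\bar{\mathcal{N}}^0_{\mathrm{red}}}
\newcommand{\bL}{\breve{\Lambda}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
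\newcommand{\bs}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The ramified Bruhat-Tits stratification]{A short proof of the Bruhat-Tits stratification for ${\rm GU}(1,n-1)$ over a ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In a small number of cases, the basic locus in the reduction of a Shimura variety can be assembled from Deligne-Lusztig varieties, following a pattern given by a Bruhat-Tits building. For ${\rm GU}(1,n-1)$ this was shown by Vollaard \cite{V} and Vollaard/Wedhorn \cite{VW} at an inert prime, and by Rapoport/Terstiege/Wilson \cite{RTW} at a ramified prime with self-dual level. This note gives a short proof of the main theorem of \cite{RTW}.

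The proof in \cite{RTW} uses Dieudonn\'e crystals to map each closed stratum to a subvariety $S_V$ of a Lagrangian Grassmannian. To invert this map it appeals to Zink's windows over imperfect fields and to Zariski's main theorem. The geometry of $S_V$ is derived from the normality of Schubert varieties, from results of Brion/Polo on their singularities, and from the irreducibility of Deligne-Lusztig varieties of Coxeter type. There are two later approaches, both of much wider scope. The group-theoretic one of G\"ortz/He \cite{GH} and G\"ortz/He/Nie \cite{GHN} describes the strata up to perfection, and so does not see their singularities in unequal characteristic. He/Luo/Shi \cite{HLS} treat all maximal vertex levels scheme-theoretically, by means of displays and of local models for the strata. None of these tools is needed below.

We now state the result. Let $\BX$ be a principally polarized supersingular $p$-divisible group of dimension $n\geq 2$ over $\BF=\overline{\BF}_p$, with a compatible action of the integers of a ramified quadratic extension $E$ of $\BQ_p$. Let $\Nred$ be the reduced scheme underlying the height zero part of the associated Rapoport-Zink space of signature $(1,n-1)$, and let $C$ be the associated hermitian $E$-space of dimension $n$; see section \ref{s.moduli}. A \emph{vertex lattice} is an $\CO_E$-lattice $\Lambda\subset C$ whose dual $\Lambda^\sharp$ satisfies $\pi\Lambda\subset\Lambda^\sharp\subset\Lambda$, where $\pi$ is a uniformizer. Then $\Lambda/\Lambda^\sharp$ is a symplectic space over $\BF_p$, and its dimension $t(\Lambda)$ is the \emph{type} of $\Lambda$. The chains of vertex lattices are the simplices of a simplicial complex $\CT$.

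For a symplectic $\BF_p$-space $V$ of dimension $2m$, let $\Phi$ be the Frobenius of $V_\BF=V\otimes\BF$. Define reduced subschemes of the Lagrangian Grassmannian of $V_\BF$ by
\begin{equation}\label{SV}
S_V=\{U\mid \dim (U\cap\Phi U)\geq m-1\},\qquad
S_i=\{U\in S_V\mid \dim_{\BF_p}(U\cap V)=m-i\}.
\end{equation}
The simplices of the \emph{incidence complex} of a stratification are the chains of strata for the closure relation. Remark \ref{nerve} compares this with the wording of \cite{RTW}.

\begin{theorem}[{\cite[Theorem 1.1]{RTW}}]\label{main}
i) The scheme $\Nred$ is the disjoint union of locally closed subvarieties $\CN^\circ_\Lambda$, one for each vertex lattice $\Lambda$. The variety $\CN^\circ_\Lambda$ is isomorphic to the Deligne-Lusztig variety of $\Sp_{t(\Lambda)}$ over $\BF_p$ for a standard Coxeter element. Its closure is
$$
\CN_\Lambda=\biguplus_{\Lambda'\subset\Lambda}\CN^\circ_{\Lambda'},
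$$
a normal projective variety of dimension $t(\Lambda)/2$. For $t(\Lambda)=2$ this is $\BP^1$. For $t(\Lambda)\geq 4$ its singular locus is finite and non-empty.

\smallskip
\noindent ii) The incidence complex of this stratification is $\CT$, and $\Nred$ is connected. Unless $n$ is even and $C$ is split, $\CT$ is the Bruhat-Tits complex of $\SU(C)(\BQ_p)$.

\smallskip
\noindent iii) The largest type of a vertex lattice is
$$
t_{\max}=\begin{cases}
n & \text{for $n$ even and $C$ split,}\\
n-2 & \text{for $n$ even and $C$ non-split,}\\
n-1 & \text{for $n$ odd.}
\end{cases}
$$
The irreducible components of $\Nred$ are the $\CN_\Lambda$ with $t(\Lambda)=t_{\max}$. Thus $\Nred$ has pure dimension $t_{\max}/2$.

\smallskip
\noindent iv) Let $t(\Lambda)=2m$ and $V=\Lambda/\Lambda^\sharp$. Then $S_V=\biguplus_{i=0}^m S_i$ is a stratification by generalized Deligne-Lusztig varieties, with $S_m$ dense. There is an isomorphism $S_V\cong\CN_\Lambda$ under which the irreducible components of $S_i$ become exactly the strata $\CN^\circ_{\Lambda'}$ with $\Lambda'\subset\Lambda$ of colength $m-i$. In particular $S_m$ becomes $\CN^\circ_\Lambda$.
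\end{theorem}

Two steps account for the simplification.

First, the isomorphism in iv) is constructed in the opposite direction. The inclusion $\Lambda^\sharp\subset\Lambda$ defines an isogeny with kernel $\alpha_p^{2m}$. Dividing by subgroups of this kernel embeds a whole Grassmannian into the moduli space of $p$-divisible groups \emph{without} additional structure. The action, the polarization and the signature condition then have to be examined on $\BF$-points only. Families of this kind are due to Moret-Bailly \cite{MB}. Harashita \cite{Ha} and Hoeve \cite{Ho} used them to relate supersingular Ekedahl-Oort strata of Siegel varieties to symplectic Deligne-Lusztig varieties, and Proposition \ref{immersion} adapts their construction.

Second, $S_V$ is covered by copies of the variety of symmetric matrices $(a_{ij})$ for which $(a_{ij}^p-a_{ij})$ has rank at most one. This is an Artin-Schreier covering of $\BA^m/\{\pm1\}$, so dimension, normality and singular locus can be read off at once. Irreducibility comes down to the fact that a polynomial $g^p-g$ cannot have degree $2$. These charts make explicit the usual comparison of Deligne-Lusztig and Schubert varieties through the Lang map, cf.\ \cite[5.2]{GY}. For other work on $S_V$ and on its desingularization see \cite[\S 3]{HLSY} and \cite{Mu}.

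The rest is linear algebra, which we give in full. Lemma \ref{chain} is a condensed, dual form of the argument of \cite[Lemma 2.1]{V} and \cite[Proposition 4.1]{RTW}; here it produces both the vertex lattices and the Coxeter flags. Beyond textbook material, including Dieudonn\'e theory over $\BF$, the proof of Theorem \ref{main} quotes two general facts from \cite{RZ} and, for the last sentence of ii) only, the description of the building by norms. No result of \cite{RTW} is used in it. The last section recalls how the global theorem of \cite{RTW} follows.

\medskip
\noindent{\bf Notation.} The prime $p$ is odd, and the uniformizer $\pi$ of $E$ satisfies $\bar\pi=-\pi$. We write $W=W(\BF)$, with Frobenius $\sigma$, and $\CO_{\breve E}=\CO_E\otimes_{\BZ_p}W$. The length of a module is denoted by $\ell$. The symbol $\subset$ allows equality.

\section{The moduli space}\label{s.moduli}

Let $\BX$ be a supersingular $p$-divisible group over $\BF$ of dimension $n$ and height $2n$, with an action $\iota_\BX$ of $\CO_E$ and a principal polarization $\lambda_\BX$ whose Rosati involution sends $\iota_\BX(\pi)$ to $-\iota_\BX(\pi)$. For an $\BF$-scheme $S$, let $\CR(S)$ be the set of isomorphism classes of pairs $(X,\rho)$, where $X$ is a $p$-divisible group over $S$ and $\rho\colon X\to\BX_S$ is a quasi-isogeny. We use the following two facts.
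\begin{itemize}
\item The functor $\CR$ is a formal scheme, locally formally of finite type over $\BF$ \cite[Theorem 2.16]{RZ}.
\item The condition that a quasi-isogeny over $S$ be an isogeny is represented by a closed subscheme of $S$ \cite[Proposition 2.9]{RZ}.
\end{itemize}
The second fact, applied to $\rho'^{-1}\rho$ and its inverse, shows that $\CR$ is separated. It also shows that the following conditions define a closed formal subscheme $\bar\CN^0$ of $\CR$: the quasi-isogeny $\rho^*\lambda_\BX$ is an isomorphism, $\iota(\pi)=\rho^{-1}\iota_\BX(\pi)\rho$ is an endomorphism, and
\begin{equation}\label{signature}
{\rm char}(\iota(\pi)\mid\Lie X)=T^n,\qquad \textstyle\bigwedge^2(\iota(\pi)\mid\Lie X)=0.
\end{equation}
This is the space $\bar\CN^0$ of \cite[\S2]{RTW}. There the action and the polarization are listed among the data, the latter up to $\BZ_p^\times$, but both are determined by $\rho$. For $n=2$ the second condition in \eqref{signature} follows from the first.

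Let $(N,\sF,\sV)$ be the rational covariant Dieudonn\'e module of $\BX$. It carries an alternating form with $\langle \sF x,y\rangle=\langle x,\sV y\rangle^\sigma$ and $\langle\pi x,y\rangle=-\langle x,\pi y\rangle$. A \emph{lattice} in $N$ will mean an $\CO_{\breve E}$-lattice, and $M^\sharp$ denotes the dual of $M$. Choose $\eta\in W^\times$ with $\eta^2=-p/\pi^2$, and put
$$
\tau=\eta\pi\sV^{-1},\qquad C=N^{\tau}.
$$
Then $\langle\tau x,\tau y\rangle=\langle x,y\rangle^\sigma$, so $\tau$ commutes with $\sharp$. (The sign in $\eta^2$ compensates for the skew-adjointness of $\pi$. The action of $\tau$ on lattices does not depend on the unit $\eta$.)

We call $M$ \emph{stable} if $\tau M=M$. Since $\BX$ is supersingular, the $\sigma$-linear map $\tau$ is isoclinic of slope $0$. Hence $N=C\otimes_{\BZ_p}W$, and the stable lattices are the $\bL=\Lambda\otimes_{\BZ_p}W$, for $\CO_E$-lattices $\Lambda\subset C$. The space $C$ has the hermitian form
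$$
(x,y)=\langle\pi x,y\rangle+\langle x,y\rangle\pi,
$$
which gives the same dual lattices as $\langle\,,\,\rangle$. It is called \emph{split} if its discriminant $(-1)^{n(n-1)/2}\det C$ is a norm from $E$.

\begin{proposition}\label{points}
Dieudonn\'e theory identifies $\bar\CN^0(\BF)$ with the set $\CV$ of lattices $M\subset N$ such that $M^\sharp=M$ and $\ell\big(M/(M\cap\tau M)\big)\leq1$.
\end{proposition}

\begin{proof}
A point is a self-dual lattice $M$, preserved by $\sF$ and $\sV$, such that $\pi$ has rank at most $1$ on $\Lie X=M/\sV M$; the first condition in \eqref{signature} holds because $\pi$ is nilpotent there. This rank is
$$
\ell\big((\pi M+\sV M)/\sV M\big)=\ell\big((\tau M+M)/M\big)=\ell\big(M/(M\cap\tau M)\big),
$$
as one sees by applying $\sV^{-1}$ and then dualizing. Conversely, if the last two lengths are at most $1$, then $\sF M=\pi\tau M$ and $\sV M=\tau^{-1}\pi M$ automatically lie in $M$.
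\end{proof}

\section{Vertex lattices}\label{s.vertex}

Scaling an orthogonal basis of $C$ by powers of $\pi$ gives a self-dual lattice, so vertex lattices exist. Let $\Lambda$ be one. The form $p\langle\,,\,\rangle$ modulo $p$ makes $V=\Lambda/\Lambda^\sharp$ a non-degenerate symplectic space, so $t(\Lambda)$ is even. For lattices between $\Lambda^\sharp$ and $\Lambda$, duality corresponds to orthogonality in $V$. Hence we have a bijection
\begin{equation}\label{sub}
\{\text{vertex lattices }\Lambda'\subset\Lambda\}\longrightarrow\{\text{isotropic subspaces }Z\subset V\},\qquad \Lambda'\mapsto\Lambda'^\sharp/\Lambda^\sharp,
\end{equation}
with $\ell(\Lambda/\Lambda')=\dim Z$. In particular $\Lambda$ contains a self-dual lattice.

\begin{lemma}\label{types}
The number $t_{\max}$ of Theorem \ref{main} is the largest type, and every vertex lattice lies in one of type $t_{\max}$.
\end{lemma}

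\begin{proof}
The type is at most $n$ and grows along strict inclusions. So it suffices to compute the type $t$ of a vertex lattice $\Lambda$ that is maximal for inclusion. The form $(\,,\,)$ induces a symmetric form $B$ on the $\BF_p$-space $\Lambda^\sharp/\pi\Lambda$, of dimension $n-t$. If $x\in\Lambda^\sharp$ represented a non-zero isotropic vector, $\Lambda+\CO_E\pi^{-1}x$ would be a larger vertex lattice. So $B$ is anisotropic and $n-t\leq2$. This settles the case of odd $n$.

Let $n$ be even. Choose a basis $v_1,\dots,v_n$ of $\Lambda$ such that $\pi v_1,\dots,\pi v_t,v_{t+1},\dots,v_n$ is a basis of $\Lambda^\sharp$. Modulo $\pi$, the matrix of the perfect pairing $\Lambda^\sharp\times\Lambda\to\CO_E$ is block triangular. One diagonal block is alternating, so has square determinant, and the other is $B$. Thus $\pi^t\det((v_i,v_j))$ is a unit, congruent to $\det B$ up to a square. Now $-\pi^2$ is a norm, and a unit of $\BZ_p$ is a norm exactly when it is a square modulo $p$. So $C$ is split if and only if $(-1)^{(n-t)/2}\det B$ is a square. This holds for $t=n$. It fails for $t=n-2$, since $B$ is then an anisotropic plane.
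\end{proof}

\begin{lemma}\label{connected}
The complex $\CT$ is connected.
\end{lemma}

\begin{proof}
We use a variant of Kneser's method of neighbours. It suffices to join two self-dual lattices $L$ and $L'$. We argue by induction on an integer $k\geq0$ with $\pi^kL'\subset L$. If $k=0$, then $L=L'$. If $k\geq1$, put
$$
\Lambda=L+\pi^{k-1}L',\qquad L''=\Lambda^\sharp+\pi^{k-1}L'.
$$
Since $\Lambda\supset L$ and $(\Lambda,\Lambda)\subset\pi^{-1}\CO_E$, the lattice $\Lambda$ is a vertex lattice. By the modular law, $L''^\sharp=\Lambda\cap\pi^{1-k}L'=L''$. Thus $L\subset\Lambda\supset L''$ is a path to a self-dual lattice containing $\pi^{k-1}L'$.
\end{proof}

The next statement is part of the well-known lattice model of the building, cf.\ \cite{AN}. For completeness we derive it from the description by norms.

\begin{proposition}\label{building}
The group $\Un(C)(\BQ_p)$ is transitive on the vertex lattices of a given type. Unless $n$ is even and $C$ is split, $\CT$ is equivariantly isomorphic to the Bruhat-Tits complex $\CB$ of $\SU(C)(\BQ_p)$.
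\end{proposition}

\begin{proof}
Let $v$ be the valuation with $v(\pi)=1$. As $p$ is odd, \cite[2.12]{BT} identifies the points of $\CB$ with the additive norms $\alpha$ on $C$ that are self-dual, i.e., satisfy $\alpha(y)=\inf_{z\neq0}\big(v((y,z))-\alpha(z)\big)$. The apartments come from the Witt decompositions $C=C_0\oplus\bigoplus_{i=1}^r(Ee_i\oplus Ef_i)$, with $C_0$ anisotropic and $(e_i,f_i)=1$. They consist of the norms
$$
\alpha_x\Big(c+\sum_i (a_ie_i+b_if_i)\Big)=\min\big\{\tfrac12v((c,c)),\ v(a_i)+x_i,\ v(b_i)-x_i\ (1\leq i\leq r)\big\},\quad x\in\BR^r.
$$
A norm with values in $\frac12\BZ$ amounts to the chain $\Lambda\supset\Lambda'\supset\pi\Lambda$ of lattices on which it is at least $-\frac12$, $0$, $\frac12$. It is self-dual exactly when $\Lambda'=\Lambda^\sharp$. So vertex lattices are points of $\CB$. Those in the above apartment are the points $x\in(\frac12\BZ)^r$, with
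$$
\Lambda_x=\{c\in C_0\mid (c,c)\in\BZ_p\}\oplus\bigoplus_i\big(\pi^{-\lceil x_i\rceil}\CO_Ee_i\oplus\pi^{\lfloor x_i\rfloor}\CO_Ef_i\big).
$$
The isometries that permute the $2r$ lines $Ee_i$, $Ef_i$ act on $\BR^r$ through the group $\Delta$ generated by $\BZ^r$ and the signed permutations. This group moves $x\in(\frac12\BZ)^r$ to the point $(\frac12,\dots,\frac12,0,\dots,0)$ with $t(\Lambda_x)/2$ non-zero entries. Together with Witt's theorem this gives the first claim.

Under the hypothesis of the second claim we have $C_0\neq0$. We can then adjust determinants on $C_0$, so all of $\Delta$ is induced by $\SU(C)(\BQ_p)$. As $\SU(C)$ is simply connected, $\Delta$ is its affine Weyl group \cite[1.13]{Ti}. An alcove is given by $\frac12\geq x_1\geq\dots\geq x_r\geq0$. So the vertices of $\CB$ are the vertex lattices, and those of an alcove form a chain.

Conversely, place two nested vertex lattices $\Lambda_x\subset\Lambda_y$ in one apartment. For each $i$, either $x_i=y_i$, or $x_i\in\BZ$ and $|x_i-y_i|=\frac12$. By translations and sign changes we make each pair $(x_i,y_i)$ equal to $(\frac12,\frac12)$, $(0,\frac12)$ or $(0,0)$. A permutation then moves both $x$ and $y$ into the alcove. Thus $\CT$ and $\CB$ have the same edges. Both are flag complexes, so they coincide.
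\end{proof}

\section{The pointwise stratification}\label{s.pointwise}

\begin{lemma}\label{chain}
Let $A$ be an $\CO_{\breve E}$-module of finite length, with a $\sigma$-linear bijection $\tau$ that commutes with $\pi$. Let $M\subset A$ be a submodule with $\ell\big(M/(M\cap\tau M)\big)\leq1$, and put $M_j=M\cap\tau M\cap\dots\cap\tau^jM$. Let $d$ be the least index for which $M_d$ is stable under $\tau$. Then $M_d$ is the largest stable submodule of $M$, and
$$
\ell(M_{j-1}/M_j)=1\quad(1\leq j\leq d),\qquad\quad \pi M\subset M_d.
$$
\end{lemma}

\begin{proof}
Since $M_j=M_{j-1}\cap\tau M_{j-1}$, the sequence decreases strictly until it reaches a stable term. So $d$ exists, and clearly $M_d$ contains every stable submodule of $M$. The quotient $M_{j-1}/M_j$ embeds into $\tau^{j-1}M/(\tau^{j-1}M\cap\tau^jM)$, so has length at most $1$.

For the last claim we may assume $d\geq1$. The module $D=\{x\in A\mid\pi x\in M_d\}$ is stable and contains $M_{d-1}$. For $0<j<d$, the modules $M_j$ and $\tau^{-1}M_j$ are distinct and of colength one in $M_{j-1}$, so their sum is $M_{j-1}$. Hence $M_j\subset D$ implies $M_{j-1}\subset D$, and we arrive at $M\subset D$.
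\end{proof}

\begin{proposition}\label{pointwise}
(i) For $M\in\CV$, the lattice $\Lambda(M)=(M\cap C)^\sharp$ is a vertex lattice. It is the smallest lattice $\Lambda\subset C$ with $M\subset\bL$.

\smallskip
\noindent (ii) Let $\Lambda$ be a vertex lattice and $V=\Lambda/\Lambda^\sharp$. Then $M\mapsto U=M/\bL^\sharp$ is a bijection from $\{M\in\CV\mid\Lambda(M)\subset\Lambda\}$ to $S_V(\BF)$, and $\Lambda(M)$ corresponds to $U\cap V$ under \eqref{sub}.
\end{proposition}

\begin{proof}
(i) Choose stable lattices $L'\subset M\subset L''$ and apply Lemma \ref{chain} to $M/L'\subset L''/L'$. It shows that the largest stable lattice $L=(M\cap C)\otimes W$ in $M$ contains $\pi M$. As $M$ is self-dual, $L^\sharp$ is the smallest stable lattice containing $M$. But $\pi^{-1}L$ is stable and contains $M$. Therefore $L\subset L^\sharp\subset\pi^{-1}L$, as required.

(ii) A self-dual lattice in $\bL$ contains $\bL^\sharp$. The lattices between $\bL^\sharp$ and $\bL$ correspond to the subspaces of $V_\BF$. Under this correspondence $\sharp$ becomes $\perp$ and $\tau$ becomes $\Phi$. This gives the bijection. The largest stable lattice in $M$ goes to the largest $\Phi$-stable subspace of $U$, which is $(U\cap V)_\BF$.
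\end{proof}

\section{The Deligne-Lusztig variety $S_V$}\label{s.DL}

Let $V$ be a symplectic $\BF_p$-space of dimension $2m$, and let $S_V$ and $S_i$ be as in \eqref{SV}. For $m=0$ the variety $S_V$ is a point, and for $m=1$ it is $\BP^1$.

\begin{proposition}\label{geometry}
The projective variety $S_V$ is irreducible and normal, of dimension $m$. For $m\geq2$ its singular points are exactly the $\BF_p$-rational Lagrangians.
\end{proposition}

\begin{proof}
We may assume $m\geq1$. Fix a symplectic basis $e_1,\dots,e_m,f_1,\dots,f_m$ of $V$. For $I\subset\{1,\dots,m\}$, let $L_I\subset V_\BF$ be the Lagrangian spanned by the $e_i$ with $i\in I$ and the $f_i$ with $i\notin I$. Let $\Omega_I\subset S_V$ be the open set of those $U$ with $U\cap L_I=0$.

These sets cover $S_V$, by a familiar observation of Arnold. Namely, let $L$ be the span of all the $e_i$, and choose $I$ such that $L=(U\cap L)\oplus(L_I\cap L)$. A vector in $U\cap L_I$ is orthogonal to both summands. So it lies in $L$, hence in both summands, and is zero. Moreover, every $\Omega_I$ contains the rational Lagrangian spanned by the $e_i+f_i$. It therefore suffices to prove the assertions, including irreducibility, for each $\Omega_I$.

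The Lagrangians transversal to $L_I$ are the graphs of the symmetric maps from $L_{I^c}$ to its dual $L_I$, where $I^c$ is the complement of $I$. In dual rational bases they form the space $\Sym_m$ of symmetric matrices $A=(a_{ij})$, and $\Phi$ raises the entries to the $p$-th power. So $U\cap\Phi U$ is isomorphic to the kernel of $\wp(A)=(a_{ij}^p-a_{ij})$. The map $\wp\colon\Sym_m\to\Sym_m$ is an \'etale torsor under the finite group $G=\Sym_m(\BF_p)$, and
$$
\Omega_I=\wp^{-1}(Q),
$$
where $Q$ is the reduced variety of symmetric matrices of rank at most $1$. This is an equality of schemes, since the right side is \'etale over $Q$ and hence reduced.

The variety $Q$ is the image of the map $\BA^m\to\Sym_m$, $x\mapsto(x_ix_j)$. Its coordinate ring is therefore $\BF[x_ix_j]=\BF[x_1,\dots,x_m]^{\{\pm1\}}$. So $Q$ is normal of dimension $m$. It is smooth away from $0$, where $\{\pm1\}$ acts freely. Its tangent space at $0$ has dimension $m(m+1)/2$, which exceeds $m$ for $m\geq2$. These properties pass to $\Omega_I$, and $\wp^{-1}(0)$ is the set of rational points.

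It remains to prove that $\Omega_I$ is irreducible. It is the image of the smooth variety
$$
\widetilde\Omega=\{(x,A)\in\BA^m\times\Sym_m\mid a_{ij}^p-a_{ij}=x_ix_j\},
$$
which is a $G$-torsor over $\BA^m$. Suppose that $\widetilde\Omega$ is disconnected. Then a connected component is a torsor under a proper subgroup of $G$. This subgroup is killed by a non-zero linear form $\sum_{i\leq j}c_{ij}a_{ij}$ with $c_{ij}\in\BF_p$. As a function on the component, the form is invariant, so it descends to a polynomial $g\in\BF[x_1,\dots,x_m]$. We get
$$
g^p-g=\sum_{i\leq j}c_{ij}x_ix_j.
$$
The right side has degree $2$. The left side is constant or has degree at least $p\geq3$. This contradiction shows that $\widetilde\Omega$ is connected, hence irreducible.
\end{proof}

Let $s_1,\dots,s_m$ be the simple reflections for $\Sp(V)$, numbered so that two complete isotropic flags are in relative position $s_j$ when they differ exactly in their members of dimension $j$. Put $w_i=s_{m-i+1}\cdots s_m$. Thus $w_0=1$, and $w_m$ is the standard Coxeter element. Let $X_i$ be the generalized Deligne-Lusztig variety of isotropic flags $F=(F_{m-i}\subset\dots\subset F_m)$, with $\dim F_j=j$, such that $(\Phi F,F)$ has relative position $w_i$. This is the variety $X_{P_i}(w_i)$ of \cite[\S5]{RTW}. In particular $X_m$ is the Coxeter variety of $\Sp(V)$.

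\begin{proposition}\label{strata}
(i) The map $F\mapsto F_m$ is an isomorphism $X_i\cong S_i$. The stratum $S_m$ is open and dense in $S_V$.

\smallskip
\noindent (ii) The irreducible components of $S_i$ are the sets $S^Z=\{U\in S_V\mid U\cap V=Z\}$, for the isotropic subspaces $Z\subset V$ of dimension $m-i$.
\end{proposition}

\begin{proof}
For an isotropic $Z\subset V$, the map $U\mapsto U/Z_\BF$ identifies the closed subvariety $\{U\in S_V\mid U\supset Z\}$ with $S_{Z^\perp/Z}$. There are finitely many $Z$, so $S_0\cup\dots\cup S_i$ is closed, of dimension $i$ by Proposition \ref{geometry}. Hence $S_m$ is open and dense in the irreducible variety $S_V$. The same statement for $Z^\perp/Z$ shows that $S^Z$ is irreducible. The $S^Z$ with $\dim Z=m-i$ partition $S_i$ into closed subsets, and (ii) follows.

The word defining $w_i$ is reduced. So a pair $(F',F)$ of complete isotropic flags has position $w_i$ if and only if one can pass from $F'$ to $F$ through flags by changing the members of dimension $m-i+1,\dots,m$, once each and in this order. This means that $F_j=F'_j$ for $j\leq m-i$, and that $F_{j-1}\subset F'_j\neq F_j$ for $j>m-i$. Partial flags have position $w_i$ when they admit such completions. Hence $X_i$ is given by the conditions
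$$
\Phi F_{m-i}=F_{m-i},\qquad F_{j-1}=F_j\cap\Phi F_j\quad(m-i<j\leq m).
$$
By Lemma \ref{chain} for $(V_\BF,\Phi)$, with $\pi$ acting as zero, $F\mapsto F_m$ is a bijection $X_i\to S_i$ with inverse
$$
F_{m-j}=U\cap\Phi U\cap\dots\cap\Phi^jU\qquad(0\leq j\leq i).
$$
On the reduced scheme $S_i$, these intersections of subbundles have constant rank, so they are subbundles. The inverse is therefore a morphism.
\end{proof}

For $m\geq1$ it follows that $S_V$ is also the closure of $S_V\setminus S_0$, the generalized Deligne-Lusztig variety of $s_m$ in the Lagrangian Grassmannian.

\section{Bruhat-Tits strata}\label{s.strata}

Let $\Lambda$ be a vertex lattice of type $2m$, let $V=\Lambda/\Lambda^\sharp$, and let $\Gr$ be the Grassmannian of all $m$-dimensional subspaces of $V_\BF$.

\begin{proposition}\label{immersion}
There is a closed immersion $j_\Lambda\colon\Gr\to\CR_{\rm red}$ that sends $U\in\Gr(\BF)$ to the lattice $M$ with $\bL^\sharp\subset M\subset\bL$ and $M/\bL^\sharp=\Phi U$.
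\end{proposition}

\begin{proof}
A stable lattice $L$ satisfies $\sF L=\sV L=\pi L$. So $\bL^\sharp\subset\bL$ are Dieudonn\'e lattices. They define an isogeny $Y\to Y'$ of $p$-divisible groups over $\BF$, with compatible quasi-isogenies to $\BX$. Let $K$ be its kernel. Its Dieudonn\'e module $\bL/\bL^\sharp$ is killed by $\sF$ and $\sV$, so $K\cong\alpha_p^{2m}$. We regard $K$ as the kernel of Frobenius on the vector group $\Lie K$.

Let $H\subset K$ be a subgroup scheme, and let $M\subset\bL$ be the Dieudonn\'e lattice of $Y/H$. Since $\sV M\subset\pi\bL\subset\bL^\sharp$, we have
$$
\Lie H=\ker\big(\bL^\sharp/\sV\bL^\sharp\to M/\sV M\big)=\sV M/\sV\bL^\sharp=\pi\tau^{-1}M/\pi\bL^\sharp.
$$
For $H=K$, division by $\pi$ thus identifies $\Lie K$ with $V_\BF$. For general $H$ the formula then reads
\begin{equation}\label{twist}
M/\bL^\sharp=\Phi(\Lie H).
\end{equation}

Now let $S$ be an $\BF$-scheme and $\CU\subset V_\BF\otimes_\BF\CO_S$ a subbundle of rank $m$. Let $H_\CU\subset K_S$ be the kernel of the relative Frobenius of the vector group $\CU$. It is locally isomorphic to $\alpha_p^m$, and $\Lie H_\CU=\CU$. The $p$-divisible group $X=Y_S/H_\CU$, with its quasi-isogeny $\rho$ to $\BX_S$, is a point of $\CR(S)$. This defines a morphism $j_\Lambda\colon\Gr\to\CR$, which factors through $\CR_{\rm red}$ because $\Gr$ is reduced.

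The pair $(X,\rho)$ determines the isogeny $Y_S\to X$, hence its kernel $H_\CU$, hence $\CU$. So $j_\Lambda$ is a monomorphism. It is proper, since $\Gr$ is projective and $\CR_{\rm red}$ is separated. A proper monomorphism is a closed immersion. The effect on $\BF$-points is given by \eqref{twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
$$
\CN_\Lambda=j_\Lambda(S_V),\qquad\CN^\circ_\Lambda=j_\Lambda(S_m).
$$
These are reduced subschemes of $\CR_{\rm red}$, isomorphic to $S_V$ and $S_m$. The Frobenius $\Phi$ permutes $S_V(\BF)$ and does not change $U\cap V$. So Propositions \ref{immersion} and \ref{pointwise} give
\begin{equation}\label{Fpoints}
\CN_\Lambda(\BF)=\{M\in\CV\mid\Lambda(M)\subset\Lambda\},\qquad
\CN^\circ_\Lambda(\BF)=\{M\in\CV\mid\Lambda(M)=\Lambda\}.
\end{equation}
Reduced locally closed subschemes of $\CR_{\rm red}$ are determined by their $\BF$-points. Hence $\CN_\Lambda$ is a closed subscheme of $\Nred$, by Proposition \ref{points}. For the same reason $j_\Lambda(S^Z)=\CN^\circ_{\Lambda'}$ whenever $Z$ corresponds to $\Lambda'$ under \eqref{sub}. Propositions \ref{geometry} and \ref{strata} now give iv), and all that i) says about a single stratum and its closure.

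By \eqref{Fpoints}, the strata are disjoint and contain all closed points of $\Nred$. To see that they contain all points, it suffices to show that a quasi-compact open subset meets only finitely many of them. Over such a subset $p^a\rho$ is an isogeny for some $a$. So its $\BF$-points $M$ all lie in $\breve L$ for one lattice $L\subset C$. Then $L^\sharp\subset\Lambda(M)\subset L$, which leaves finitely many choices for $\Lambda(M)$. This completes i).

The strata are non-empty, so $\CN^\circ_{\Lambda'}\subset\CN_\Lambda$ holds if and only if $\Lambda'\subset\Lambda$. Thus the incidence complex is $\CT$. Since the $\CN_\Lambda$ are connected and cover $\Nred$, the rest of ii) follows from Lemma \ref{connected} and Proposition \ref{building}.

Finally, the $\CN_\Lambda$ are closed and irreducible, and each generic point of $\Nred$ lies in one of them. So the irreducible components are the maximal $\CN_\Lambda$, and iii) follows from Lemma \ref{types}.
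\end{proof}

\begin{remark}
In \cite{RTW}, the points of $\CN_\Lambda$ and $S_V$ are matched by $M\mapsto M/\bL^\sharp$. By \eqref{twist}, this is the isomorphism $j_\Lambda^{-1}$ followed by the Frobenius endomorphism of $S_V$. The two maps give the same correspondence of strata. The need for such a Frobenius twist in the construction of \cite{VW} is pointed out in \cite{HLS}.
\end{remark}

\begin{remark}\label{nerve}
In \cite[\S6]{RTW} the incidence complex is defined as the nerve of the family of closed strata. Taken literally, this complex is larger than $\CT$. For $n=3$, a self-dual lattice lies in $p+1$ vertex lattices of type $2$, so the nerve contains a simplex of dimension $p+1$, whereas $\CT$ is a tree. Assertion ii) must therefore be read with chains of strata, as we have done.

The nerve is also determined by the above. A lattice between two vertex lattices is a vertex lattice. So by \eqref{Fpoints}, the set $\bigcap_k\CN_{\Lambda_k}$ equals $\CN_\Lambda$ if $\Lambda=\bigcap_k\Lambda_k$ is a vertex lattice, and is empty otherwise. The subcomplexes of $\CT$ spanned by the sets $\{\Lambda'\mid\Lambda'\subset\Lambda\}$ are cones, cover $\CT$, and intersect by the same rule. By the nerve theorem, the nerve is homotopy equivalent to $\CT$.
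\end{remark}

\section{Application to Shimura varieties}\label{s.global}

The passage to the global statement \cite[Theorem 1.2]{RTW} is the usual one, cf.\ \cite[\S6]{VW}. Consider a hermitian space of signature $(1,n-1)$, containing a self-dual lattice, over an imaginary quadratic field with completion $E$ at $p$. Let $G$ be its group of unitary similitudes. Let $\CM^{ss}_{K^p}$ be the supersingular locus over $\BF$ of the integral model of \cite[\S7]{RTW}, with self-dual level at $p$ and level $K^p$ away from $p$. Take for $\BX$ the $p$-divisible group of a point of $\CM^{ss}_{K^p}$. Let $I(\BQ)$ be the group of self-quasi-isogenies of the corresponding abelian variety that preserve action and polarization. Put $J={\rm GU}(C)$, and let a superscript $o$ indicate that the multiplier is a unit.

The uniformization theorem \cite[Theorem 6.30]{RZ}, in the form recorded in \cite[(7.1)]{RTW}, states that
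\begin{equation}\label{unif}
\CM^{ss}_{K^p}\cong I(\BQ)\bs\big(\Nred\times G(\BA_f^p)^o/K^p\big)=\coprod_j\Gamma_j\bs\Nred.
\end{equation}
Here $\Gamma_j=I(\BQ)\cap g_jK^pg_j^{-1}$, where the $g_j$ represent the finite set $I(\BQ)\bs G(\BA_f^p)^o/K^p$. The $\Gamma_j$ are discrete and cocompact in $\Un(C)(\BQ_p)$.

\begin{corollary}
Let $K^p$ be sufficiently small. Then $\CM^{ss}_{K^p}$ has pure dimension $t_{\max}/2$. It has a stratification by Coxeter varieties of the groups $\Sp_t$ over $\BF_p$, for even $t\leq t_{\max}$, with incidence complex $\coprod_j\Gamma_j\bs\CT$. Its irreducible components and its connected components are indexed respectively by
$$
I(\BQ)\bs\big(J(\BQ_p)^o/K_{J,p}\times G(\BA_f^p)^o/K^p\big)\qquad\text{and}\qquad I(\BQ)\bs G(\BA_f^p)^o/K^p,
$$
where $K_{J,p}$ is the stabilizer of a vertex lattice of type $t_{\max}$.
\end{corollary}

\begin{proof}
The complex $\CT$ is locally finite, and $\Gamma_j$ acts on it with finite stabilizers and finitely many orbits. So the elements $\gamma\neq1$ of $\Gamma_j$ that move some vertex by a distance at most $2$ form finitely many conjugacy classes. After replacing $K^p$ by a normal open subgroup that avoids the corresponding elements $g_j^{-1}\gamma g_j$, there are none. Then each $\CN_\Lambda$ is disjoint from its other translates, and so embeds into the quotient \eqref{unif}. Moreover, a chain of orbits of vertex lattices lifts uniquely to $\CT$ once its largest member is lifted. The claims now follow from Theorem \ref{main} and the transitivity in Proposition \ref{building}.
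\end{proof}

\end{document}
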